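# Counting Hamilton Cycles in Hypercubes and Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamilton cycles of a lattice are the standard model of a compact polymer, and Hamilton cycles of the hypercube are the cyclic Gray codes. In both settings, a mean-field calculation predicts about $\Delta/e$ cycles per vertex on the exponential scale, where $\Delta$ is the degree. For the $d$-dimensional hypercube, the bounds of Feder and Subi leave a gap of order $\log\log d$ per vertex.

We show that the torus $(\mathbb Z/n\mathbb Z)^d$ has $(\Delta/e+O(\log d))^{n^d}$ Hamilton cycles, uniformly over all even $n\ge2$. In particular, there are $(d/e+O(\log d))^{2^d}$ cyclic Gray codes on $d$ bits. We then fix $d\ge 3$, and prove that cycles and paths, in boxes and in tori, all have the same growth constant $\mu_d$. This constant is computable, and satisfies $\mu_d=2d/e+O(\log d)$.

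## 1 Introduction

### Compact Polymers

A polymer that fills its container is modelled by a Hamilton path or cycle in a piece of a lattice. On $V$ vertices, the number of these is expected to be $(\mu+o(1))^V$. The constant $\mu$ is assumed to be the same for paths and cycles, and for closed and periodic boundaries (see [11, 12]). In 1985, Orland, Itzykson and de Dominicis [14] obtained the estimate $\mu\approx\Delta/e$ for a lattice of degree $\Delta$, by a non-rigorous saddle-point method.

For cycles in cubes of even side, a growth constant can be obtained by gluing cubes together. Comparing different boundary conditions is more delicate, since a fully packed model on a bipartite lattice can feel its boundary from far away. The entropy of domino tilings, for example, depends on the shape of the region [5]. For $\mathbb Z^d$ with $d\ge3$, we know of no earlier proof that the constants above agree, or that they are asymptotic to $2d/e$.

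### Gray Codes

The problem of counting Hamilton cycles in the hypercube $Q_d$ goes back to Gilbert [10]. Knuth [13, Section 7.2.1.1] asks for the asymptotic behaviour of the $2^d$th root of their number. Feder and Subi [7] placed this root between a constant multiple of $d/\log\log d$ and $(1+o(1))d/e$.

### Overview of Paper

We write $[n]=\{1,\dots,n\}$, regarded also as a path, and use $\times$ for the Cartesian product of graphs. A *box* is a product of paths. Let $B_n^d=[n]^d$, and let $T_n^d$ be the nearest-neighbour graph on $(\mathbb Z/n\mathbb Z)^d$. Thus $T_2^d=Q_d$ has degree $d$, while $T_n^d$ has degree $2d$ for $n\ge3$. We use $h(G)$ and $p(G)$ for the numbers of Hamilton cycles and Hamilton paths of $G$.

After collecting earlier results in Section 2,  we shall show in Section 3 that all the cycles crossing a hyperplane can be merged within a bounded number of extra layers. Sections 4 and 5 apply this when $d$ is large, and Section 6 applies it when $d$ is fixed.

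### Summary of Results

| Quantity | Value | Reference |
|---|---|---|
| $h(T_n^d)^{1/n^d}$, any even $n\geq 2$ | $\Delta/e+O(\log d)$ | Theorem 8 |
| $h(Q_d)^{1/2^d}$ | $d/e+O(\log d)$ | Corollary 9 |
| $\log p$ and (for even $N$) $\log h$, for both $B_N^d$ and $T_N^d$, with $d\ge3$ fixed | $N^d\log\mu_d+O(N^{d-1/2})$ | Theorem 15 |
| $\mu_d$ | $2d/e+O(\log d)$ | Corollary 16 |

## 2 Previous Results

We shall rely on just two results, both concerning permanents. A *cycle cover* of a graph is a permutation that sends each vertex to a neighbour. The permanent of the adjacency matrix counts these, and so Brègman's inequality gives:

**Proposition 1 ([2]).** *A graph with $N$ vertices and maximum degree at most $q$ has at most $b_q^N$ cycle covers, where $b_q=(q!)^{1/q}$.*

By Stirling's formula, $q/e\le b_q\le q/e+O(\log q)$. In the other direction, the Egorychev–Falikman theorem gives:

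**Proposition 2 ([4, 6]).** *A $q$-regular bipartite graph with $N$ vertices has at least $(q/e)^{N/2}$ perfect matchings.*

For comparison, the best earlier bounds that we know for the hypercube are:

**Proposition 3 ([7]).** *As $d\to\infty$,*
$$(1-o(1))\,\frac{d\log 2}{e\log\log d}\;\le\; h(Q_d)^{1/2^d}\;\le\;(1+o(1))\,\frac de .$$

Like [7], we shall combine permanent estimates with a product structure. Comparing Propositions 1 and 2 to find 2-factors with few cycles is a standard step in counting Hamilton cycles of dense graphs (see [8]). In any $q$-regular digraph, a random cycle cover has $O(N\log q/q)$ cycles on average [3]; Lemma 6 removes the logarithm for 2-factors of tori.

In fixed dimension, growth constants are known to exist for tubes of fixed cross-section [1]. The use of reflections to compare boundary conditions, as in Section 6, is familiar for models with purely local constraints [9]. Here it creates many unwanted cycles, and so we start by learning how to remove them.

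## 3 Plates

In this section we shall prove Lemma 5, on which both main theorems depend.

Suppose $uvv'u'$ is a 4-cycle of a graph, and that the edges $uv$ and $u'v'$ lie on different cycles of a 2-factor. Replacing them by $uu'$ and $vv'$ will be called a *switch*. It turns the two cycles into one, and leaves all the others alone.

**Definition 4.** A graph $G$ is an *even section* if it has a spanning subgraph $[n_1]\times\dots\times[n_k]$ with $k\ge2$ and every $n_i$ even. The copies of $G$ in $G\times[m]$ are *layers*, and edges between layers are *vertical*. A *plate* is a set of 56 new layers inserted between two consecutive old ones.

**Lemma 5.** *Let $G$ be an even section, let $F$ be a 2-factor of $G\times[m]$, and insert a plate at a given position. Then the enlarged graph has a 2-factor $F'$, from which $F$ can be recovered, with the following property. One cycle of $F'$ covers the plate together with every cycle of $F$ that has vertices on both sides of it, and the other cycles of $F$ are unchanged.*

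**Sketch of Proof.** We lead the crossing edges through the plate, covering it with simple pieces, each built over a domino of $G$. Neighbouring pieces can be switched together, except possibly when two zigzags lie end to end. Using two directions of dominoes overcomes this exception.

**Full Proof.** Let $S\subset V(G)$ be the set of positions at which $F$ has a vertical edge across the chosen gap. If $S=\emptyset$, we add any Hamilton cycle of the plate. So assume $S\ne\emptyset$.

*Step 1: covering the plate.* Partition $G$ into *dominoes* $\{(2i-1,w),(2i,w)\}$, and call the set of dominoes with a given $i$ a *strip*. In the first 28 layers of the plate, cover the vertices over each domino $\{u,v\}$ as follows.

- If $u,v\in S$, use two vertical paths.
- If $u,v\notin S$, use the boundary cycle of the $2\times28$ rectangle.
- If $u\in S$ and $v\notin S$, use the *zigzag* $(u,1),(v,1),(v,2),(u,2),(u,3),\dots,(u,28)$.

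Call dominoes of the first two kinds *straight*. Over a straight domino, every vertical edge is used. Over a zigzag domino, every copy of $uv$ is used, as is every second vertical edge in each column.

Cover the last 28 layers in the same way, with the first two coordinates of $G$ exchanged. For each $u\in S$, replace the crossing edge at $u$ by the resulting path through both halves of the plate. We now have a 2-factor.

*Step 2: choosing switches.* In each half, define the following *links*:

(a) between the two paths over any domino contained in $S$;

(b) between dominoes of one strip whose values of $w$ are consecutive on a fixed Hamilton path of the box of remaining coordinates;

(c) for each two consecutive strips, between one end-to-end pair of dominoes that includes a straight domino, if there is such a pair.

A domino is involved in at most five links, so a link shares a domino with at most eight others. Fix nine disjoint windows of three consecutive layers in each half. We may greedily assign a window to each link so that links sharing a domino receive different windows.

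Within its window, each link has a 4-cycle with two opposite edges in the 2-factor, one in each of the linked pieces. Indeed, if a straight domino is involved, take two adjacent columns: one has both vertical edges in the window, and the other has at least one. Otherwise the link joins two zigzags lying side by side, and we take their horizontal edges in a single layer. The chosen 4-cycles are vertex-disjoint.

Go through the links in turn, making the switch whenever its two edges are currently on different cycles. Cycles are only ever merged. Hence, by (a) and (b), all the vertices over any one strip end up on a single cycle.

*Step 3: joining the strips.* Suppose two consecutive strips of the first half have no link of type (c). Then all their dominoes are zigzags, so both strips contain a vertex of $S$ with second coordinate 1. The paths at these two vertices continue over the first strip of the second half. Thus our two strips end up on the same cycle in this case too.

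It follows that the first half lies on one cycle, and by symmetry so does the second. These cycles are equal, since $S\ne\emptyset$. Finally, the switches only change edges inside the plate, so $F'$ determines $F$. □

## 4 Short Cycles

We shall now see that a torus has very many 2-factors with few cycles. In this section and the next, all implied constants are absolute.

**Lemma 6.** *There is a constant $A$ with the following property. Let $G=T_n^k$ with $n$ even, and suppose $G$ has $N$ vertices and sufficiently large degree $q$. Then $G$ has at least $(q/e)^Ne^{-O(N/q)}$ 2-factors with at most $AN/q$ cycles.*

**Proof.** An *oriented* 2-factor is one with a direction chosen on each cycle. Since $G$ is bipartite, these correspond to ordered pairs of disjoint perfect matchings. Applying Proposition 2 twice, their number is at least
$$\left(\frac qe\right)^{N/2}\left(\frac{q-1}e\right)^{N/2}\ge\left(\frac qe\right)^Ne^{-N/q}.\tag{1}$$

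Since $n$ is even, a closed walk moves in each coordinate an even number of times. Its steps can therefore be paired so that paired steps use the same coordinate. Hence the number of closed walks of length $2j$ from a given vertex is at most
$$(2j-1)!!\,(2q)^j\le(2jq)^j.$$

Call a cycle *short* if its length is $2j$ with $2\le j\le q/30$. In this range $2e^2j/q<1/2$. Summing over oriented short cycles $C$, we obtain
$$\sum_C b_q^{-|C|}\le N\sum_{2\le j\le q/30}\left(\frac{2e^2j}{q}\right)^j\le N\sum_{j\ge2}\left(\frac{2e^2j}{q}\right)^22^{2-j}=O(N/q^2).$$

Let $s(F)$ be the number of short cycles in an oriented 2-factor $F$. Expand $(1+q)^{s(F)}$ as a sum over sets of short cycles of $F$. For each such set, Proposition 1 bounds the number of ways to cover the remaining vertices. This gives
$$\sum_F(1+q)^{s(F)}\le b_q^N\prod_C\left(1+q\,b_q^{-|C|}\right)\le b_q^Ne^{O(N/q)}\le\left(\frac qe\right)^Ne^{O(N\log q/q)}.$$
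Comparing this with (1), and noting that $N\ge q$, we see that at least half of all oriented 2-factors have $s(F)=O(N/q)$.

Any 2-factor has at most $15N/q$ cycles that are not short, so these 2-factors have at most $AN/q$ cycles for a suitable $A$. Forgetting the orientations loses a factor of at most $2^{AN/q}$. □

## 5 High Dimensions

Plates cover vertices without contributing to our count, so we cannot afford many of them. We shall first see (in Lemma 7) that a single plate can serve arbitrarily many layers. Our first main result, Theorem 8, will then follow.

**Lemma 7.** *Let $G$, $N$ and $q$ be as in Lemma 6. Then, for all $m\ge2$,*
$$\log h\big(G\times[m+56]\big)\ge mN\left(\log\frac qe-O\!\left(\frac{\log q}{q}\right)\right).$$

**Sketch of Proof.** We find a large family of 2-factors whose cycles can all be opened at the same places. Stacking members of this family produces cycles that run through every layer, and one plate merges them.

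**Full Proof.** For each 2-factor given by Lemma 6, choose two distinct edges $e_C$ and $e'_C$ on each cycle $C$. Let $R$ be the set of the edges $e_C$, and let $R'$ be the set of the edges $e'_C$. The number of possibilities for $(R,R')$ is at most
$$\Bigg(\sum_{i\le AN/q}\binom{Nq/2}{i}\Bigg)^2=e^{O(N\log q/q)}.$$
Hence some pair $(R,R')$ arises from every member of a family $\mathcal F$ with
$$|\mathcal F|\ge (q/e)^Ne^{-O(N\log q/q)}.$$

Choose any $F_1,\dots,F_m\in\mathcal F$, and place $F_t$ in layer $t$ of $G\times[m]$. For each odd $t<m$ and each edge of $R$, we shall switch the two copies of that edge in layers $t$ and $t+1$. For even $t$, we use $R'$ instead.

To check that these switches can be made, consider the graph whose nodes are the cycles of the $F_t$ and whose edges are the proposed switches. Every cycle contains exactly one edge of $R$ and exactly one of $R'$. Thus every component of this graph is a path, with one node in each layer. No edge is deleted twice, since $R\cap R'=\emptyset$. Hence each switch joins two different cycles, and each component becomes a single cycle meeting every layer.

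Now $G$ is an even section, so Lemma 5 produces a Hamilton cycle of $G\times[m+56]$. From this cycle we can recover the switched 2-factor, and then each $F_t$ by restoring the edges of $R$ and $R'$. Therefore $h(G\times[m+56])\ge|\mathcal F|^m$. □

**Theorem 8.** *Let $n\ge2$ be even, and let $\Delta$ be the degree of $T_n^d$. Then, as $d\to\infty$,*
$$h(T_n^d)^{1/n^d}=\frac\Delta e+O(\log d),$$
*uniformly in $n$.*

**Proof.** The upper bound follows from Proposition 1.

For the lower bound, let $r=\lceil\log_2d\rceil$ and $G=T_n^{d-r}$. Then $G$ has degree $q=\Delta(1-r/d)$. Since $T_n^r$ has a Hamilton path, $G\times[n^r]$ is a spanning subgraph of $T_n^d$. Apply Lemma 7 with $m=n^r-56$. As $n^r\ge d$, we obtain
$$\frac{\log h(T_n^d)}{n^d}\ge\left(1-\frac{56}d\right)\left(\log\frac qe-O\!\left(\frac{\log d}d\right)\right)=\log\frac\Delta e-O\!\left(\frac{\log d}d\right).\qquad\square$$

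Taking $n=2$ answers Knuth's question:

**Corollary 9.** $h(Q_d)^{1/2^d}=d/e+O(\log d)$.

## 6 Growth Constants

We now fix $d\ge3$, and allow implied constants to depend on $d$. We shall define $\mu_d$ using free boundary conditions, so that upper bounds come easily (Lemma 11). We then show (in Lemmas 12–14) that Hamilton cycles of a closed box already attain this constant.

**Definition 10.** A *filling* of $B_n^d$ is a set of edges of $\mathbb Z^d$, each meeting $B_n^d$, that contains no cycle and gives every vertex of $B_n^d$ degree 2. Its *terminals* are those of its edges that leave $B_n^d$. Let $f(n)$ be the number of fillings, and let
$$\mu_d=\inf_n f(n)^{1/n^d}.$$

Parallel straight lines form a filling, so $\mu_d\ge1$.

**Lemma 11.** *Let $L(N,t)$ be the number of spanning forests of $T_N^d$ with maximum degree at most 2 and with at most $t$ vertices of degree less than 2. Then, for $n\le N-2$,*
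$$L(N,t)\le f(n)^{(N/n)^d}\,(2d+1)^{2tn^d+2dnN^{d-1}}\sum_{i\le t}\binom{N^d}{i}.$$

**Proof.** Fix $\lfloor N/n\rfloor^d$ disjoint cubes of side $n$, which miss at most $dnN^{d-1}$ vertices. First choose the vertices of degree less than 2. For each cube containing none of these, the edges meeting the cube form a filling. At most $tn^d+dnN^{d-1}$ vertices remain, and at each there are at most $(2d+1)^2$ choices for the incident edges. □

To close off terminals, we shall use the following:

**Lemma 12.** *Let $\Gamma$ be the cycle on $\mathbb Z/4n\mathbb Z$, and let $S\subset V(\Gamma)$ contain equally many even and odd vertices. Then $\Gamma\times[2n]$ has a spanning subgraph in which the vertices $(u,1)$ with $u\in S$ have degree 1, and all other vertices have degree 2.*

**Proof.** Let $S_1=S$. In layer $t$, use every edge of $\Gamma$ except those edges $\{i,i+1\}$ with $i\equiv t\pmod 2$ that meet $S_t$. Let $S_{t+1}$ consist of the ends of omitted edges that are not in $S_t$, and join $(u,t)$ to $(u,t+1)$ for $u\in S_{t+1}$. All degrees are correct, provided that $S_{2n+1}=\emptyset$.

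Think of $S_t$ as a set of particles. Those of one initial parity move by $+1$ at each step, and the others move by $-1$. Two particles on the same omitted edge both disappear.

The forward distance from a particle of the first kind to one of the second kind is odd and less than $4n$. It falls by 2 at each step until it equals 1, when both disappear. Hence particles of both kinds cannot survive $2n$ steps. The two kinds are always equally numerous, so none survive. □

**Lemma 13.** *Let $n\ge1$, let $K\ge2$ be even, and let $N=K(n+56)+228n-56$. Then*
$$h(B_N^d)\ge\left(4^{-dn^{d-1}}f(n)\right)^{K^d}.$$

**Sketch of Proof.** We tile a cube with reflected fillings that have the same terminals, and close off its faces using Lemma 12. Every cycle then crosses one of a small number of hyperplanes, at which we insert plates.

**Full Proof.** *Step 1: the core.* There are $2dn^{d-1}$ possible terminals. Hence some set of terminals is shared by a family of at least $4^{-dn^{d-1}}f(n)$ fillings.

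Divide a cube of side $Kn$ into $K^d$ blocks of side $n$. In the block with index $(i_1,\dots,i_d)$, place any member of the family, reflected in those coordinates $j$ for which $i_j$ is even. Adjacent blocks have mirror-image sets of terminals, so they agree across their common face.

*Step 2: the caps.* For $i=1,\dots,d$ in turn, extend the current box by a *cap* of $2n$ layers at each end in direction $i$.

To fill a cap, choose two further directions $j$ and $j'$. Tile the face by rectangles of length $2n$ in direction $j$ and width 2 in direction $j'$. This is possible because every side of the box is a multiple of $2n$. Each rectangle is spanned by its boundary cycle $\Gamma$, of length $4n$.

Over an earlier cap, a rectangle meets no terminals. Over the core, its terminals are symmetric under reflection in the block boundary that bisects it in direction $j$, and this reflection reverses parity. In either case, Lemma 12 fills the part of the cap over the rectangle, without creating any new terminals.

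We obtain a 2-factor of a cube of side $(K+4)n$.

*Step 3: the plates.* In each direction, mark the $K+1$ hyperplanes bounding blocks, and the $4n-2$ hyperplanes between consecutive layers of the two caps.

Every cycle crosses a marked hyperplane. Otherwise it would lie inside one block or inside one layer of a cap. The first is impossible, as fillings have no cycles. In the second case it would be one of the cycles $\Gamma$, and each of these is bisected by a marked hyperplane.

Apply Lemma 5 at each marked hyperplane in turn. All sides of the box stay even, so the cross-sections are even sections. Each of the original cycles is merged with some plate. If two plates are perpendicular, then the earlier one has vertices on both sides of the later one, so they end up on the same cycle. Two parallel plates are both perpendicular to a third. Hence the result is a Hamilton cycle.

The final cube has side $(K+4)n+56(K+4n-1)=N$. By Lemma 5, the Hamilton cycle determines all the fillings that were chosen. □

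It remains to deal with the intermediate side lengths:

**Lemma 14.** *Let $M\ge2$ be even and let $N\ge M$. Then $p(B_N^d)\ge h(B_M^d)$. If $N$ is even, then also $h(B_N^d)\ge h(B_M^d)$.*

**Proof.** Let $G$ be a $(d-1)$-dimensional box of even order, with all sides at least 2. We claim that $h(G\times[m+1])\ge h(G\times[m])$.

A Hamilton cycle of $G\times[m]$ uses an edge $e$ of the last layer at a corner of that layer. By snaking through the coordinates other than that of $e$, we find a spanning two-dimensional grid of $G$ with $e$ at a corner. This grid has even order, so it has a Hamilton cycle, which must contain $e$. Place that cycle in layer $m+1$ and switch at $e$. The original cycle can be recovered, which proves the claim.

If $N$ is even, we apply the claim to lengthen one direction at a time. Deleting an edge then turns distinct Hamilton cycles into distinct Hamilton paths.

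If $N$ is odd, the claim takes us as far as $[N]^{d-1}\times[N-1]$. We then open the cycle at a corner of the last layer, step into a new layer, and follow a Hamilton path of that layer. Again, the cycle can be recovered. □

We may now combine these lemmas to obtain our second main result:

**Theorem 15.** *Let $d\ge3$.*

*(a) For every $n\ge1$,*
$$\left(4^{-dn^{d-1}}f(n)\right)^{1/(n+56)^d}\le\mu_d\le f(n)^{1/n^d}.$$
*The two bounds differ by $O(1/n)$, so $\mu_d$ is computable.*

*(b) Each of $\log p(B_N^d)$ and $\log p(T_N^d)$, and for even $N$ each of $\log h(B_N^d)$ and $\log h(T_N^d)$, equals*
$$N^d\log\mu_d+O(N^{d-1/2}).$$

*(c) If $0\le t(N)=o(N^d)$, then the number of self-avoiding walks in $B_N^d$ that miss at most $t(N)$ vertices is $(\mu_d+o(1))^{N^d}$.*

**Proof.** Applying Lemma 11 with each fixed $n$, we find that
$$\limsup_{N\to\infty}L(N,t)^{1/N^d}\le\mu_d\quad\text{whenever }t=o(N^d).\tag{2}$$
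Each of the four counts in (b) is at most $L(N,2)$.

(a) The upper bound is the definition of $\mu_d$. For the lower bound, let $K\to\infty$ in Lemma 13 and use (2). Together, the two bounds give
$$\log f(n)=n^d\log\mu_d+O(n^{d-1}),\tag{3}$$
and so they differ by $O(1/n)$.

(b) Let $n=\lfloor\sqrt N\rfloor$. By Lemma 11 and (3),
$$\log L(N,2)\le N^d\log\mu_d+O(N^{d-1/2}).$$
Now let $K$ be the largest even integer with $K(n+56)+228n-56\le N$, so that $Kn=N-O(\sqrt N)$. The box $B_N^d$ is a spanning subgraph of $T_N^d$. Hence, by Lemmas 13 and 14 and by (3), each of the four logarithms is at least
$$K^d\left(n^d\log\mu_d-O(n^{d-1})\right)=N^d\log\mu_d-O(N^{d-1/2}).$$

(c) The number in question lies between $p(B_N^d)$ and $2L(N,t+2)$, so the result follows from (b) and (2). □

Finally, since Theorem 8 is uniform in $n$, we may let $n\to\infty$ there and apply Theorem 15(b). This shows that the estimate of [14] is asymptotically correct for the hypercubic lattice:

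**Corollary 16.** *As $d\to\infty$, we have $\mu_d=2d/e+O(\log d)$.*
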